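\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\title{A short solution to the Isbell problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E04, 03E05}
\keywords{Tukey top ultrafilter, nowhere dense ultrafilter, Sacks property, fusion, forcing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cancino-Manr\'iquez and Zapletal that, consistently, all non-principal ultrafilters on $\omega$ are Tukey top and none is nowhere dense, with the continuum arbitrarily large. The model is an extension of a model of $\mathsf{CH}$ by one explicit forcing, which is analyzed by one fusion argument. No iteration theory, games, diamonds or squares are used.
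\end{abstract}

\maketitle

\section{Introduction.}

Throughout, ultrafilters are non-principal, live on $\omega$, and are ordered by reverse inclusion. For directed sets $P$ and $Q$, one writes $Q\leq_T P$ if some map from $Q$ to $P$ takes unbounded sets to unbounded sets. Every directed set of size at most $\mathfrak{c}$ is Tukey below $[\mathfrak{c}]^{<\omega}$, and an ultrafilter $\U$ is called \emph{Tukey top} if $[\mathfrak{c}]^{<\omega}\leq_T\U$. In 1965 J. R. Isbell \cite{Isbell} constructed such an ultrafilter and asked whether there are ultrafilters of any other Tukey type. Under additional axioms there are. For instance, no $p$-point is Tukey top; see the papers of D. Milovich \cite{Milovich} and of N. Dobrinen and S. Todor\v{c}evi\'c \cite{DT}. In 2024 J. Cancino-Manr\'iquez and J. Zapletal showed that additional axioms are necessary.

\begin{thm}[Cancino-Manr\'iquez and Zapletal \cite{CZ}]\label{thm_CZ}
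If $\mathsf{ZFC}$ is consistent, then so is the statement that every ultrafilter is Tukey top, together with an arbitrarily large value of the continuum.
\end{thm}

They give two constructions, both starting with an iteration of Sacks forcing and a diamond sequence. The first rests on a new kind of iteration and a preservation theorem for it. The second rests on square sequences and a theorem of Woodin. Their models also contain no $\mathsf{nwd}$-ultrafilter, which strengthens a theorem of S. Shelah \cite{Shelah}. Here $\U$ is a \emph{$\mathsf{nwd}$-ultrafilter} if every function from $\omega$ to $2^\omega$ maps some member of $\U$ onto a nowhere dense set. We know of no other proof of Theorem \ref{thm_CZ}. Recently D. Chodounsk\'y, O. Guzm\'an and J. Verner \cite{CGV} looked for one in Silver extensions. They obtained an easy proof that there may be no $p$-points, but left the Tukey question for those models open.

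The purpose of this paper is to give a direct proof of the following.

\begin{thm}\label{thm_main}
Assume $\mathsf{CH}$, and let $\kappa$ be a cardinal with $\kappa^\omega=\kappa\geq 2^{\omega_1}$. There is a proper $\aleph_2$-c.c. forcing $\PP$ which forces that:
\begin{enumerate}
\item $\mathfrak{c}=\kappa$.
\item Every ultrafilter is Tukey top.
\item There is no $\mathsf{nwd}$-ultrafilter.
\end{enumerate}
\end{thm}

Under $\mathsf{GCH}$ this applies to every $\kappa\geq\omega_2$ of uncountable cofinality. So it contains Theorem \ref{thm_CZ}, and also the detailed version in \cite[Section 9]{CZ}, which assumes $\mathsf{GCH}$, a diamond principle and the regularity of $\kappa$.

The forcing has two layers. The lower one adds distinct reals $g_\beta$. For each of a family of ideals described in terms of these reals, the upper one adds a function from $\omega$ to $2^\kappa$ which pulls every nowhere dense set back into the ideal. The chain condition shows that every ultrafilter is disjoint from one of the ideals. This plan is taken from \cite{CZ}. So are the use of nowhere dense subsets of $2^\kappa$ and the idea of suitability, and the chain condition argument is traced there to \cite{Wimmers}. The forcing attached to one ideal is a variant of the one in \cite{CZ}, which in turn comes from \cite{Shelah}.

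What is new is the way these forcings are combined and shown to have the Sacks property, which is where most of the work in \cite{CZ} lies. We build a single decreasing sequence of conditions, making no attempt to give it a lower bound. For each ideal, the sequence cuts $\omega$ into small pieces, one for each stage. Afterwards each ideal selects a set of stages whose pieces have a small union, and the pieces of the remaining stages are made free again. The stages are indexed by tuples of binary strings, and each ideal reads only its own entry of the tuple. Hence finitely many ideals always select a common stage, however independently they make their choices, and this is all the fusion needs. For a single maximal ideal, with the even and the odd stages as the two possible selections, a similar argument was given by D. Raghavan and J. Stepr\=ans \cite{RS}.

Section \ref{sec_remarks} reduces the theorem to a statement about nowhere dense sets. Section \ref{sec_words} introduces the ideals, and Section \ref{sec_forcing} defines the forcing and proves its chain condition. Section \ref{sec_fusion} contains the fusion argument, and Section \ref{sec_model} finishes the proof. We close with a few remarks. Only textbook facts about forcing and Borel sets are assumed.

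\section{Two preliminary remarks.}\label{sec_remarks}

The space $2^\kappa$ carries the product topology. By a \emph{disjoint sequence} we mean a sequence $\langle t_n:n\in\omega\rangle$ of finite partial functions from $\kappa$ to $2$ with pairwise disjoint domains.

\begin{lemma}\label{nwd_sequence}
If $N\subseteq 2^\kappa$ is nowhere dense, there is a disjoint sequence $\langle t_n:n\in\omega\rangle$ such that no element of $N$ extends any $t_n$.
\end{lemma}

\begin{proof}
Given a finite $v\subseteq\kappa$, go through the functions $s\in 2^v$ one at a time, enlarging a finite function $t$ with domain disjoint from $v$ so that no element of $N$ extends $s\cup t$. At the end no element of $N$ extends $t$. Obtain $t_n$ by applying this to $v=\bigcup_{k<n}\dom(t_k)$.
\end{proof}

\begin{lemma}[see \cite{CZ}]\label{reduction}
Suppose that $\mathfrak{c}=\kappa$, that $\U$ is an ultrafilter, and that $\varphi:\omega\to 2^\kappa$ satisfies $\varphi^{-1}[N]\notin\U$ for every nowhere dense $N\subseteq 2^\kappa$. Then $\U$ is Tukey top and is not a $\mathsf{nwd}$-ultrafilter.
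\end{lemma}

\begin{proof}
Choose $z\in 2^\kappa$ so that $X_\alpha=\{k:\varphi(k)(\alpha)=z(\alpha)\}\in\U$ for all $\alpha<\kappa$. If $B\subseteq\kappa$ is infinite, then $\{y\in 2^\kappa:y\restriction B=z\restriction B\}$ is nowhere dense, so $\bigcap_{\alpha\in B}X_\alpha\notin\U$. Hence $F\mapsto\bigcap_{\alpha\in F}X_\alpha$ witnesses $[\kappa]^{<\omega}\leq_T\U$.

If $N\subseteq 2^\omega$ is nowhere dense, so is $\{y\in 2^\kappa:y\restriction\omega\in N\}$. Hence the function $k\mapsto\varphi(k)\restriction\omega$ shows that $\U$ is not a $\mathsf{nwd}$-ultrafilter.
\end{proof}

\section{Words and suitable ideals.}\label{sec_words}

From now on the ground model $V$ satisfies $\mathsf{CH}$ and $\kappa^\omega=\kappa\geq 2^{\omega_1}$. We describe partial information about a subset of $\omega$ by a parameter word, in the style of dual Ramsey theory \cite{CS}.

\begin{dfn}
A \emph{word} is a function $c:\omega\to\omega$ with infinite range. The values $0$ and $1$ are called \emph{constants} and the other values \emph{variables}. Put $\var(c)=\{k:c(k)\geq 2\}$. The sets $c^{-1}\{v\}$ are the \emph{fibers} of $c$, and those with $v\geq 2$ are its \emph{variable fibers}.
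\begin{enumerate}
\item $c'\leq c$ if $c'$ agrees with $c$ outside $\var(c)$ and takes a single value on each nonempty variable fiber of $c$.
\item $c$ and $c'$ \emph{agree above} $e\in\omega$ if $c(k)=c'(k)$ whenever $c(k)>e$ or $c'(k)>e$. We write $c\approx c'$ if they agree above some $e$.
\end{enumerate}
\end{dfn}

Thus $c'\leq c$ says that $c'$ comes from $c$ by substituting constants or variables for variables. In that case $\var(c')$ is a union of variable fibers of $c$. The relation $\leq$ is transitive and $\approx$ is an equivalence relation.

Our words will depend on the generic reals of the lower layer, in the following way.

\begin{dfn}
Let $\delta\leq\omega_2$. A \emph{$\delta$-term} is a function on $(2^\omega)^{\omega_2}$ of the form $g\mapsto F(g\restriction a)$, where $a\subseteq\delta$ is countable and $F$ is a Borel function with values in $\omega$, $2^\omega$, $\mathcal{P}(\omega)$ or $\omega^\omega$. A \emph{term} is an $\omega_2$-term.
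\end{dfn}

The $0$-terms are just constant functions. By $\mathsf{CH}$, there are only $\omega_1$ many $\delta$-terms for each $\delta<\omega_2$. Operations and relations are applied to terms pointwise, and we usually omit the argument $g$. A Borel operation applied to countably many $\delta$-terms yields a $\delta$-term; all the operations below are of this kind. In generic extensions, terms are evaluated through their Borel codes. A Borel relation among countably many terms which holds at every $g$ in $V$ holds at every $g$ in any extension, by $\mathbf{\Pi}^1_1$-absoluteness.

\begin{dfn}\label{suitable}
A \emph{suitable ideal} is a pair $i=(\delta_i,\mathcal{S}_i)$, where $\delta_i<\omega_2$ and $\mathcal{S}_i$ is a set of $\delta_i$-terms with values in $\mathcal{P}(\omega)$, called \emph{$i$-small}, such that:
\begin{enumerate}
\item[(S1)] Every finite subset of $\omega$, viewed as a $0$-term, is $i$-small.
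\item[(S2)] If $A_n$ is $i$-small for $n\in\omega$, $A$ is a $\delta_i$-term, and for each $g$ the set $A(g)$ is covered by finitely many of the sets $A_n(g)$, then $A$ is $i$-small.
\item[(S3)] If $A_s$, for $s\in 2^{<\omega}$, are pairwise disjoint $i$-small terms, then there is a $\delta_i$-term $f$ with values in $2^\omega$ such that $\bigcup_{n}A_{f\restriction n}$ is $i$-small.
\end{enumerate}
The set of all suitable ideals is denoted by $I$.
\end{dfn}

Note that $|I|\leq 2^{\omega_1}\leq\kappa$. We allow $\omega$ itself to be small. In particular there is a \emph{trivial} suitable ideal $o$, for which $\delta_o=0$ and all subsets of $\omega$ are small.

\begin{dfn}
For $i\in I$, an \emph{$i$-word} is a $\delta_i$-term $c$ whose values are words, such that the term $c^{-1}\{v\}$ is $i$-small for every $v\in\omega$.
\end{dfn}

For example, $k\mapsto k+2$ is an $i$-word for every $i$. The $o$-words are simply the words.

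\begin{lemma}\label{finite_change}
If $c$ is an $i$-word and $c'$ is a $\delta_i$-term with values in $\omega^\omega$ such that $c'\approx c$, then $c'$ is an $i$-word.
\end{lemma}

\begin{proof}
For each $g$, the range of $c'(g)$ is infinite and each of its fibers is covered by finitely many fibers of $c(g)$. Apply (S2).
\end{proof}

\section{The forcing.}\label{sec_forcing}

The elements of $I\times\kappa$ are called \emph{coordinates}, and $\{i\}\times\kappa$ is called \emph{block $i$}.

\begin{dfn}
A \emph{condition} is a function $p$ on a countable set of coordinates such that:
\begin{enumerate}
\item $p(i,\alpha)$ is an $i$-word for each $(i,\alpha)\in\dom(p)$.
\item $p(i,\alpha)\approx p(i,\beta)$ whenever $(i,\alpha),(i,\beta)\in\dom(p)$.
\end{enumerate}
We write $q\preceq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\rho)(g)\leq p(\rho)(g)$ for all $\rho\in\dom(p)$ and all $g$. The restriction of $p$ to block $o$ is denoted by $p^o$.
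\end{dfn}

There are three simple ways of passing to a $\preceq$-extension of $p$. First, we can add countably many coordinates to the domain, by copying a word from the same block or, if there is none, by using $k\mapsto k+2$. Second, in each $p(i,\alpha)$ we can substitute constants for finitely many variables. By Lemma \ref{finite_change}, the substitution may depend on $g$, as long as the result is a $\delta_i$-term. Third, we can replace $p^o$ by any $\preceq$-extension within block $o$.

The lower layer is the poset $\BB$ of conditions with domain inside block $o$, ordered by $\preceq$. It adds reals $\dot g_\alpha\in 2^\omega$ for $\alpha<\kappa$, where $\dot g_\alpha(k)=1$ if and only if $b(o,\alpha)(k)=1$ for some $b$ in the generic filter. These reals are forced to be distinct. Indeed, two words of a condition always share a nonempty variable fiber, and we can put $0$ on it in one word and $1$ in the other. Let $\dot g=\langle\dot g_\alpha:\alpha<\omega_2\rangle$.

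\begin{dfn}
$\PP$ is the set of all conditions, preordered by letting $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and
\[
q^o\Vdash_{\BB}q(\rho)(\dot g)\leq p(\rho)(\dot g)\qquad\text{for all }\rho\in\dom(p).
\]
\end{dfn}

For $\rho$ in block $o$ the displayed requirement just says $q(\rho)\leq p(\rho)$. So $q\leq p$ implies $q^o\preceq p^o$, and $\leq$ is transitive. By absoluteness, $q\preceq p$ implies $q\leq p$. The third way of extending a condition shows that $p\mapsto p^o$ is a projection onto $\BB$, so we may treat $\dot g$ as a $\PP$-name.

Restricting the coordinates on which a name may depend is familiar from non-linear iterations \cite{GJ}, and the next lemma is the usual mixing argument for termspace forcing.

\begin{lemma}\label{mixing}
If $q\leq p$, then there is $r\preceq p$ with $r\leq q$.
\end{lemma}

\begin{proof}
Take $p'\preceq p$ with $\dom(p')=\dom(q)$. For $i\in I$, let $C_i$ be the set of $g$ such that $q(\rho)(g)\leq p(\rho)(g)$ for all $\rho\in\dom(p)$ in block $i$. Its characteristic function is a $\delta_i$-term. For $\rho\in\dom(q)$ in block $i$, put
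\[
r(\rho)(g)=\begin{cases}q(\rho)(g)&\text{if }g\in C_i,\\ p'(\rho)(g)&\text{otherwise.}\end{cases}
\]
By (S2), $r$ is a condition, and clearly $r\preceq p$. Moreover $r^o=q^o$, and this condition forces $\dot g\in C_i$ for every $i$. So $r\leq q$.
\end{proof}

\begin{lemma}\label{cc}
$\PP$ has size $\kappa$ and is $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
There are $\kappa$ coordinates with at most $\omega_1$ possible values each, so $|\PP|=\kappa^\omega=\kappa$.

Suppose $\omega_2$ conditions are given. By $\mathsf{CH}$ we may assume that their domains form a $\Delta$-system, and that the sets of blocks they meet do as well. For each condition, record its values on the first root, and one of its words from each block in the second root. There are at most $\omega_1^\omega=\omega_1$ possible records, so two of the conditions have the same one. Since $\approx$ is an equivalence relation, their union is a condition, and it extends both.
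\end{proof}

\section{A fusion theorem.}\label{sec_fusion}

List the tuples in $\bigcup_{n\in\omega}(2^n)^n$ as $\langle w_m:m\in\omega\rangle$, in order of nondecreasing length. We call $m$ a \emph{stage}, and the length $n(m)$ of $w_m$ its \emph{level}. Thus $w_m$ consists of $n(m)$ binary strings $w_m(j)$, each of length $n(m)$. Put
\[
h(n)=\sum_{m\,:\,n(m)=n}3^{\,n(0)+\dots+n(m-1)}.
\]

\begin{thm}\label{fusion}
Let $\M\prec H(\theta)$ be countable, with $\theta$ large and $\kappa,I,\PP\in\M$. Let $p\in\PP\cap\M$, and for each $n\in\omega$ let $D_n\in\M$ be an open dense subset of $\PP$. Then there are $q\leq p$ and sets $F_n\subseteq D_n\cap\M$ such that $|F_n|\leq h(n)$ and $F_n$ is predense below $q$, for all $n$.
\end{thm}

\begin{proof}
Enumerate the coordinates in $\M$ without repetition as $\langle\rho_j:j\in\omega\rangle$. Say that $\rho_j$ is \emph{active} at stage $m$ if $j<n(m)$, and that a block is active if one of its coordinates is. Nothing is active at stage $0$, and whatever becomes active stays active.

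\medskip
\noindent\textbf{A decreasing sequence.} We construct conditions $p=p_0\succeq p_1\succeq\cdots$, each in $\M$, satisfying three requirements. The first two concern each block $i$ active at stage $m$:
\begin{enumerate}
\item The coordinates $\rho$ of block $i$ which are active at $m$ belong to $\dom(p_m)$, and $\var(p_m(\rho))$ is the same term $Z^i_m$ for all of them.
\item $\min Z^i_m\notin Z^i_{m+1}$.
\end{enumerate}
Put $\Gamma^i_m=Z^i_m\setminus Z^i_{m+1}$, and write $\Gamma^\rho_m=\Gamma^i_m$ for $\rho$ in block $i$. The sets $Z^i_m$ decrease and have empty intersection, so each of them is partitioned by the nonempty sets $\Gamma^i_l$, $l\geq m$. The term $\Gamma^i_m$ is $i$-small, being covered by the fibers of $0$ and $1$ in a word of $p_{m+1}$.

Let $\Sigma_m$ be the set of partial functions from
\[
\{(\rho,l):l<m\text{ and }\rho\text{ is active at }l\}
\]
to $2$. For $\sigma\in\Sigma_m$ and $r\preceq p_m$, obtain $r^\sigma$ from $r$ by writing the constant $\sigma(\rho,l)$ at all the positions of $r(\rho)$ in $\Gamma^\rho_l$, for each $(\rho,l)\in\dom(\sigma)$. These positions already hold constants in $p_m(\rho)$. So $r^\sigma$ is a condition by Lemma \ref{finite_change}, and $r'\preceq r\preceq p_m$ implies $(r')^\sigma\preceq r^\sigma$. The third requirement is:
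\begin{enumerate}
\item[(3)] $p_{m+1}^\sigma\in D_{n(m)}$ for every $\sigma\in\Sigma_m$.
\end{enumerate}

Suppose $p_m$ is given, and work in $\M$. For any $r\preceq p_m$ and $\sigma\in\Sigma_m$, Lemma \ref{mixing} gives $r'\preceq r^\sigma$ in $D_{n(m)}$. At the positions overwritten by $\sigma$, put the constants of $r$ back into $r'$. The result is a condition $r''\preceq r$ with $(r'')^\sigma=r'$. Doing this for each $\sigma\in\Sigma_m$ in turn, we reach a condition all of whose $\preceq$-extensions satisfy (3).

Add to its domain the coordinates active at $m+1$. For each block $i$ active at $m+1$, consider its finitely many words at active coordinates. Pointwise in $g$, let $e\geq 1$ be least such that these words agree above $e$ and, if $i$ was active at $m$, their values at $\min Z^i_m$ are at most $e$. Substitute $0$ for all variables $\leq e$ in these words. This gives $p_{m+1}$, and (1)--(3) hold.

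\medskip
\noindent\textbf{The condition $q$.} Fix a block $i$ which meets $\M$, and let $j(i)$ be the least $j$ with $\rho_j$ in block $i$. For $s\in 2^{<\omega}$ put
\[
A^i_s=\bigcup\{\Gamma^i_m: i\text{ is active at }m\text{ and }w_m(j(i))=s\}.
\]
These are finite unions, so they are $i$-small, and they are pairwise disjoint. Let $f_i$ be given by (S3). Say that $i$ \emph{selects} the stage $m$ if $i$ is active at $m$ and $w_m(j(i))=f_i\restriction n(m)$. This depends on $g$. By the choice of $f_i$, the term
\[
T^i=\bigcup\{\Gamma^i_m:i\text{ selects }m\}
\]
is $i$-small. Also, at each level $n>j(i)$ there is a stage which $i$ does not select.

Let $\rho\in\M$ be in block $i$. For each $g$ and $k$, the value $p_m(\rho)(k)$ is a fixed constant $x_\rho(k)\in 2$ for all large $m$, because the sets $Z^i_m$ have empty intersection. Define
\[
q(\rho)(k)=\begin{cases}
m+2&\text{if $\rho$ is active at $m$, $i$ does not select $m$, and $k\in\Gamma^i_m$,}\\
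x_\rho(k)&\text{if there is no such $m$.}
\end{cases}
\]

\begin{claim}
$q$ is a condition.
\end{claim}

\begin{proof}
Let $\rho$ be in block $i$ and active at $m$. Then $q(\rho)$ is a $\delta_i$-term, and its range is infinite since infinitely many stages are not selected. Each nonempty variable fiber is one of the sets $\Gamma^i_l$. The fibers of $0$ and $1$ are covered by $T^i$ and $\omega\setminus Z^i_m$, which are $i$-small. So $q(\rho)$ is an $i$-word by (S2). If $\rho'$ is also in block $i$ and active at $m$, then $q(\rho)$ and $q(\rho')$ agree above $m+1$.
\end{proof}

\begin{claim}\label{compare}
Let $m\in\omega$, and let $\rho\in\dom(p_m)$ be in block $i$. At every $g$:
\begin{enumerate}
\item[(a)] $q(\rho)$ takes a single value on each nonempty variable fiber of $p_m(\rho)$.
\item[(b)] Outside $\var(p_m(\rho))$, the words $q(\rho)$ and $p_m(\rho)$ differ only on the sets $\Gamma^i_l$ such that $l<m$, $\rho$ is active at $l$, and $i$ does not select $l$.
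\end{enumerate}
\end{claim}

\begin{proof}
The function $x_\rho$ takes a single value on each nonempty variable fiber of $p_m(\rho)$, and agrees with $p_m(\rho)$ elsewhere. We obtained $q(\rho)$ from it by writing a single value on each $\Gamma^i_l$ with $\rho$ active at $l$ and $l$ not selected. If $l<m$, such a set is disjoint from $\var(p_m(\rho))=Z^i_m$. If $l\geq m$, then $Z^i_l$ and $Z^i_{l+1}$ are unions of variable fibers of $p_m(\rho)$, because $p_{l+1}(\rho)\leq p_l(\rho)\leq p_m(\rho)$, and hence so is $\Gamma^i_l$. Both assertions follow.
\end{proof}

Taking $m=0$ we get $q\preceq p$. Now put
\[
F_n=\{p_{m+1}^\sigma:n(m)=n\text{ and }\sigma\in\Sigma_m\}.
\]
This is a subset of $D_n\cap\M$ of size at most $h(n)$.

\begin{claim}
$F_n$ is predense below $q$.
\end{claim}

\begin{proof}
Let $r\leq q$. We extend $r$ to a condition below a member of $F_n$. By Lemma \ref{mixing} we may assume $r\preceq q$. Consider the finitely many pairs $(\rho,l)$ with $n(l)\leq n$ and $\rho$ active at $l$. After substituting $0$ for finitely many variables, we may assume that $r(\rho)(\min\Gamma^\rho_l)$ is a constant for each such pair and every $g$. Extend $r^o$ so that it decides the values of these constants at $\dot g$, and decides $f_i(\dot g)\restriction n$ for each block $i$ with $j(i)<n$. Then $r^o$ also decides which stages of level at most $n$ these blocks select.

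The numbers $j(i)$ are distinct. So there is a stage $m$ of level $n$ such that $w_m(j(i))$ is the decided value of $f_i(\dot g)\restriction n$ whenever $j(i)<n$. That is, \emph{every block active at $m$ selects $m$}. Let $\sigma\in\Sigma_m$ be defined on the pairs $(\rho,l)$ such that $l<m$, $\rho$ is active at $l$, and the block of $\rho$ does not select $l$. Let $\sigma(\rho,l)$ be the decided value of $r(\rho)(\min\Gamma^\rho_l)$.

We check that $r\leq p_{m+1}^\sigma$. Fix $\rho\in\dom(p_{m+1})$ and evaluate all terms at $\dot g$, in a $\BB$-generic extension below $r^o$. For $(\rho,l)\in\dom(\sigma)$, the set $\Gamma^\rho_l$ is a fiber of $q(\rho)$, so $r(\rho)$ equals $\sigma(\rho,l)$ on all of it. Apply Claim \ref{compare} to $m+1$. Since $m$ is selected, these sets are the only exceptions in (b). As $r(\rho)\leq q(\rho)$, it follows that $r(\rho)$ agrees with $p^\sigma_{m+1}(\rho)$ wherever the latter has a constant. By (a), $r(\rho)$ takes a single value on each nonempty variable fiber of $p^\sigma_{m+1}(\rho)$. So $r(\rho)\leq p^\sigma_{m+1}(\rho)$.
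\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{crl}\label{sacks}
$\PP$ is proper and preserves cardinals. If $G\subseteq\PP$ is generic, then in $V[G]$:
\begin{enumerate}
\item For each function $x:\omega\to V$ there is $\langle L_n:n\in\omega\rangle\in V$ such that $x(n)\in L_n$ and $|L_n|\leq h(n)$ for all $n$.
\item $\mathfrak{c}=\kappa$.
\end{enumerate}
\end{crl}

\begin{proof}
If the sets $D_n$ list all open dense sets in $\M$, then the condition $q$ of Theorem \ref{fusion} is $\M$-generic. So $\PP$ is proper, and with Lemma \ref{cc} it preserves cardinals. For (1), let $D_n$ be the set of conditions deciding $\dot x(n)$, and let $L_n$ be the set of values decided by members of $F_n$.

The same choice of $D_n$ shows that every real of $V[G]$ is determined by $G$ and a ground model sequence of finite sets of conditions, each condition labeled with the value it decides. There are $\kappa^\omega=\kappa$ such sequences, so $\mathfrak{c}\leq\kappa$. The reals $g_\alpha$ show that $\mathfrak{c}\geq\kappa$.
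\end{proof}

\section{Putting the model together.}\label{sec_model}

Let $G\subseteq\PP$ be generic and let $g$ be the value of $\dot g$. The first lemma is a form of the known fact that, after forcing with the Sacks property, every nowhere dense set is covered by one from the ground model; compare \cite{Shelah,RS,CZ}.

\begin{lemma}\label{capture}
For every disjoint sequence $\langle t_k:k\in\omega\rangle\in V[G]$ there is a disjoint sequence $\langle\nu_n:n\in\omega\rangle\in V$ such that each $\nu_n$ extends some $t_k$.
\end{lemma}

\begin{proof}
By Corollary \ref{sacks} there is in $V$ a sequence of finite sets $u_k\subseteq\kappa$ with $\dom(t_k)\subseteq u_k$. Put $v_0=\emptyset$ and $v_{j+1}=v_j\cup\bigcup_{k\leq|v_j|}u_k$. Some $t_k$ with $k\leq|v_j|$ has domain disjoint from $v_j$. So in $V[G]$ we can choose, for each $j$, a function $s_j$ from $a_j=v_{j+1}\setminus v_j$ to $2$ which extends some $t_k$.

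In $V$, partition $\omega$ into sets $J_n$ of size $h(n)$. By Corollary \ref{sacks} again, there is in $V$ a sequence $\langle y_j:j\in\omega\rangle$ such that $y_j\in\prod_{l\in J_n}2^{a_l}$ for $j\in J_n$, and for every $n$ the tuple $\langle s_l:l\in J_n\rangle$ equals $y_j$ for some $j\in J_n$. Put $\nu_n=\bigcup_{j\in J_n}y_j(j)$. These functions have pairwise disjoint domains, and $\nu_n$ extends $s_j$ for the $j$ just mentioned.
\end{proof}

For $i\in I$ define $\varphi_i:\omega\to 2^\kappa$ by letting $\varphi_i(k)(\alpha)=1$ if and only if $p(i,\alpha)(g)(k)=1$ for some $p\in G$. Since $G$ is a filter, whenever $p\in G$ and $p(i,\alpha)(g)(k)$ is a constant, that constant equals $\varphi_i(k)(\alpha)$.

\begin{lemma}\label{pullback}
For every $i\in I$ and every nowhere dense $N\subseteq 2^\kappa$ in $V[G]$, there is an $i$-small term $A$ such that $\varphi_i^{-1}[N]\subseteq A(g)$.
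\end{lemma}

\begin{proof}
By Lemmas \ref{nwd_sequence} and \ref{capture}, there is a disjoint sequence $\langle\nu_n:n\in\omega\rangle\in V$ such that no element of $N$ extends any $\nu_n$. It suffices to show that densely many conditions force, for some $i$-small $A$, that $\dot\varphi_i(k)$ extends some $\nu_n$ whenever $k\notin A(\dot g)$.

Work in $V$ and let $p$ be a condition. We may assume that its domain contains $(i,0)$ and all $(i,\alpha)$ with $\alpha\in\bigcup_n\dom(\nu_n)$. Let $c=p(i,0)$. Pointwise, choose the least $1\leq e_0<e_1<\cdots$ such that $p(i,\alpha)$ agrees with $c$ above $e_n$ for all $\alpha\in\dom(\nu_n)$. For each $n$ and each $\alpha\in\dom(\nu_n)$, substitute the constant $\nu_n(\alpha)$ for all the variables of $p(i,\alpha)$ in the interval $(e_n,e_{n+1}]$. Each word is changed for at most one $n$, so this gives a condition $q\preceq p$.

The term $A=\{k:c(k)\leq e_0\}$ is $i$-small by (S2). If $k\notin A$, then $e_n<c(k)\leq e_{n+1}$ for some $n$, and so $q(i,\alpha)(k)=\nu_n(\alpha)$ for all $\alpha\in\dom(\nu_n)$. Thus $q$ and $A$ are as required.
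\end{proof}

It remains to see that every ultrafilter avoids one of our ideals. Since the definition of $\PP$ uses all suitable ideals, nothing has to be guessed in advance.

\begin{lemma}\label{reflection}
Let $\dot\U$ be a $\PP$-name for an ultrafilter. There is $i\in I$ such that $\Vdash_\PP A(\dot g)\notin\dot\U$ for every $i$-small term $A$.
\end{lemma}

\begin{proof}
Call a term $A$ \emph{null} if $\Vdash_\PP A(\dot g)\notin\dot\U$. For any $\delta<\omega_2$, the null $\delta$-terms satisfy (S1) and, by absoluteness, (S2). We look for a $\delta$ for which they also satisfy (S3).

Let $\langle A_s:s\in 2^{<\omega}\rangle$ be pairwise disjoint null terms. For $\beta<\omega_2$, let $A^\beta$ be the term $g\mapsto\bigcup_n A_{g_\beta\restriction n}(g)$. We claim that some $A^\beta$ is null. Otherwise choose conditions $p_\beta\Vdash A^\beta(\dot g)\in\dot\U$. If $\beta\neq\gamma$, then $\dot g_\beta\neq\dot g_\gamma$ is forced. So $A^\beta(\dot g)\cap A^\gamma(\dot g)$ is forced to be a union of finitely many of the sets $A_s(\dot g)$, and therefore not to be in $\dot\U$. Hence the conditions $p_\beta$ form an antichain of size $\omega_2$, contrary to Lemma \ref{cc}.

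Fix such a $\beta$ for every sequence $\langle A_s:s\in 2^{<\omega}\rangle$ as above. For each $\delta<\omega_2$ there are at most $\omega_1$ such sequences of $\delta$-terms, so their ordinals $\beta$ are bounded in $\omega_2$. Closing off in $\omega_1$ steps, we find $\delta<\omega_2$ of cofinality $\omega_1$ such that $\beta<\delta$ for every such sequence of $\delta$-terms. Then the null $\delta$-terms satisfy (S3), with $f(g)=g_\beta$. Let $i$ be the resulting suitable ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{cc} and Corollary \ref{sacks}, $\PP$ is proper and $\aleph_2$-c.c., and $\mathfrak{c}=\kappa$ in $V[G]$. Let $\U\in V[G]$ be an ultrafilter. Choose a name for $\U$ which is forced by every condition to be an ultrafilter, and let $i$ be given by Lemma \ref{reflection}. By Lemma \ref{pullback}, $\varphi_i^{-1}[N]\notin\U$ for every nowhere dense $N\subseteq 2^\kappa$. By Lemma \ref{reduction}, $\U$ is Tukey top and is not a $\mathsf{nwd}$-ultrafilter.
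\end{proof}

\section{Remarks and a question.}

In $V[G]$ every ultrafilter is in particular Tukey above $[\omega_1]^{<\omega}$. So the same model also gives Theorem 1.1 of \cite{CZ}, for which a separate iteration is used there.

The lower layer needed no argument of its own, because it is just the block of the trivial ideal. Its only role is to supply $\omega_2$ branches through $2^{<\omega}$ in Lemma \ref{reflection}, while each suitable ideal involves only $\omega_1$ many terms.

The proof of Lemma \ref{pullback} depends on the words of one block sharing almost all their fibers. Distinct coordinates in a product of Silver forcings are not tied together in this way, so our argument does not settle the following.

\begin{question}[\cite{CGV}]
Is every ultrafilter Tukey top after adding at least $\omega_2$ Silver reals with countable support to a model of $\mathsf{CH}$?
\end{question}

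\end{document}
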